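\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\ldes}{ldes}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}

\title[Block number, ballot words and Schur positivity]{Block number, ballot words and Schur positivity\\ in type $B$: a short proof}
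\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Descents and block numbers of fully commutative elements in the hyperoctahedral group are revisited. Bagno, Biagioli, Jouhet and Roichman expanded the corresponding Chow quasi-symmetric function into products of two Schur functions, with explicit non-negative coefficients. We give a short elementary proof of their formula. Its main step is a bijection on two-letter words, which writes the signs of a signed permutation over the beginning of a ballot word. Heaps, cells, domino tableaux, Rubey's involution and the type $A$ case of the formula are not used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Outline}

The fully commutative elements of a Coxeter group $W$ are those whose reduced expressions form a single commutation class; their set is denoted by $\FC(W)$. In the symmetric group $S_n$ they are the $321$-avoiding permutations~\cite{BJS}. In the hyperoctahedral group $B_n$ they were described, again by forbidden patterns, by Stembridge~\cite{Ste}.

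\medskip

Adin, Bagno and Roichman~\cite{ABR} proved that the $321$-avoiding permutations with a given number of blocks form a Schur-positive set. Their tool was a recursive bijection relating the block number to the last descent of the inverse. Rubey~\cite{Rubey} then found an involution on Dyck paths with the same effect.

\medskip

A type $B$ counterpart, stated in terms of Chow's quasi-symmetric functions~\cite{Chow}, was obtained by Bagno, Biagioli, Jouhet and Roichman~\cite{BBJR}. Their proof, the only one we know of, has three stages. First, heaps are used to decompose $\FC(B_n)$ into fibers over $\FC(S_n)$, and Rubey's involution is lifted along these fibers. Second, $\FC(B_n)$ is shown to be a union of Barbash--Vogan cells, by means of domino insertion, Greene's theorem, the domino hook formula and the known size of $\FC(B_n)$. Third, domino tableaux are converted into bi-tableaux by results of Mayorova and Vassilieva (see~\cite{MV}), and the formula of~\cite{ABR} is subtracted. The present paper retains only the fibers, for which it gives a direct proof. All the other ingredients are replaced by elementary lemmas on words in two letters.

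\subsection{Main results}

Fix $n\ge1$ and let $[n]:=\{1,\dots,n\}$. For a signed permutation $w=[w_1,\dots,w_n]\in B_n$ put $w_0:=0$ and
\begin{align*}
\Des_B(w)&:=\{0\le i<n\mid w_i>w_{i+1}\},\\
\bl(w)&:=1+\#\{1\le i<n\mid \max(w_1,\dots,w_i)<\min(w_{i+1},\dots,w_n)\}.
\end{align*}
Chow's fundamental function of a set $J\subseteq\{0,\dots,n-1\}$ is
\[
F^B_J:=\sum_{\substack{0=i_0\le i_1\le\dots\le i_n\\ t\in J\,\Rightarrow\, i_t<i_{t+1}}}x_{i_1}\cdots x_{i_n}.
\]
A descent of a standard Young tableau $T$ is an entry $i$ that lies in a higher row than $i+1$. We write $\ldes(T)$ for the largest descent of $T$, or $0$ if there is none. The Schur function $s_{(k)}$ is the sum of all monomials of degree $k$ in its variables. We will prove the following.

\begin{theorem}[{\cite[Theorem 1.2]{BBJR}}]\label{thm:main}
Let $b_{n,k,j}:=\#\{T\in\SYT((n,k)/(k))\mid \ldes(T)=n-j\}$. Then
\begin{equation}\label{eq:main}
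\sum_{w\in\FC(B_n)\setminus\FC(S_n)}q^{\bl(w^{-1})}F^B_{\Des_B(w)}
=\sum_{k=1}^n\Bigl(\sum_{j=0}^n b_{n,k,j}\,q^j\Bigr)\,
s_{(k)}(x_1,x_2,\dots)\,s_{(n-k)}(x_0,x_1,\dots).
\end{equation}
\end{theorem}

We derive it from an equidistribution with words. A \emph{word} is a finite sequence of letters $\sU$ and $\sD$, and its \emph{height} is the number of $\sU$'s minus the number of $\sD$'s. For a word $R=R_1R_2\cdots$ of length at least $n$, put $R_0:=\sU$ and
\[
\Des_B(R):=\{0\le i<n\mid R_iR_{i+1}=\sU\sD\}.
\]
This set depends only on the first $n$ letters of $R$. For $1\le j\le n$, let $\cW_j$ be the set of words of length $2n-j$ with height in the interval $[-j,j]$, and let $Z_j:=\sU^n\sD^{n-j}\in\cW_j$. Write ${\bf x}^J:=\prod_{i\in J}x_i$.

\begin{theorem}\label{thm:equi}
For $1\le j\le n$,
\begin{equation}\label{eq:equi}
\sum_{\substack{w\in\FC(B_n)\setminus\FC(S_n)\\ \bl(w^{-1})\ge j}}{\bf x}^{\Des_B(w)}
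=\sum_{R\in\cW_j\setminus\{Z_j\}}{\bf x}^{\Des_B(R)}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} follows by cutting $R$ after its $n$th letter: the first piece produces the Schur functions, and the second produces their coefficients.

\smallskip

Section~\ref{sec:background} collects the classical facts that we use, and Section~\ref{sec:fibers} describes the fibers. Theorems~\ref{thm:equi} and~\ref{thm:main} are proved in Sections~\ref{sec:equi} and~\ref{sec:proof}, respectively.

\section{Background}\label{sec:background}

\subsection{Fully commutative elements}

Reversing reduced expressions shows that $\FC(B_n)$ is closed under inversion. Beyond this, we only need Stembridge's criterion.

\begin{proposition}[{\cite[Theorem 5.1]{Ste}}]\label{prop:patterns}
An element $u\in B_n$ lies in $\FC(B_n)$ exactly when $u_1,\dots,u_n$ has no subsequence of any of the forms
\begin{itemize}
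\item[(P1)] $(a,b)$ with $0>a>b$;
\item[(P2)] $(a,b,c)$ with $|a|>b>c$;
\item[(P3)] $(a,b,c)$ with $-b>|a|>c$.
\end{itemize}
\end{proposition}

Let $\Neg(w):=\{i\in[n]\mid w_i<0\}$. The subgroup $S_n$ is given by $\Neg(w)=\emptyset$, and on it we write $\Des$ for $\Des_B$. For $\sigma\in S_n$, the number $\bl(\sigma)$ counts the $i\in[n]$ with $\sigma([i])=[i]$, so $\bl(\sigma)=\bl(\sigma^{-1})$.

\subsection{Ballot words and Dyck words}

A word is \emph{ballot} if all its prefixes have non-negative height. A \emph{Dyck word} is a ballot word of height $0$, possibly empty, and its \emph{returns} are its non-empty prefixes of height $0$. Matching the letters of a word $R$ like parentheses, with $\sU$ opening and $\sD$ closing, gives a unique factorization
\begin{equation}\label{eq:factor}
R=X_0\,y_1X_1\cdots y_dX_d,\qquad X_0,\dots,X_d\text{ Dyck words},\qquad y_1\cdots y_d=\sD^{d-p}\sU^{p},
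\end{equation}
in which the $y_i$ are the unmatched letters. The word $R$ is ballot if and only if $p=d$.

For $\sigma\in\FC(S_n)$ let $M_0:=0$ and $M_i:=\max(\sigma_1,\dots,\sigma_i)$. The map
\begin{equation}\label{eq:dyck}
\sigma\longmapsto \sU^{M_1-M_0}\sD\;\sU^{M_2-M_1}\sD\cdots\sU^{M_n-M_{n-1}}\sD
\end{equation}
is the standard bijection from $\FC(S_n)$ to the Dyck words of length $2n$; see~\cite{Kra}. The word records the positions and values of the left-to-right maxima of $\sigma$, and the remaining entries are in increasing order.

\subsection{Chow's quasi-symmetric functions}

The next identity is a special case of a known expansion; see~\cite{MV} and~\cite[Section 2.4]{BBJR}. We prove it directly.

\begin{lemma}\label{lem:chow}
If $Q$ runs over the words of length $n$ with $k$ letters $\sD$, then
\[
\sum_Q F^B_{\Des_B(Q)}=s_{(k)}(x_1,x_2,\dots)\,s_{(n-k)}(x_0,x_1,\dots).
\]
\end{lemma}

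\begin{proof}
In a term of $F^B_{\Des_B(Q)}$, label the index $i_t$ by $Q_t$. The strict inequalities say exactly that no index $0$ has label $\sD$, and that among equal indices the $\sD$'s precede the $\sU$'s. So a term on the left amounts to a multiset of $k$ positive integers, labeled $\sD$, and a multiset of $n-k$ non-negative integers, labeled $\sU$.
\end{proof}

\section{Fibers and their descents}\label{sec:fibers}

Let $w\in B_n$ and $u:=w^{-1}$. Put $N:=\Neg(w)$, and let $\sigma\in S_n$ be defined by $u_{\sigma_1}<\dots<u_{\sigma_n}$. The set $N$ tells which of $i$ and $-i$ is an entry of $u$, and $\sigma$ tells how the entries are arranged. Hence $w\mapsto(\sigma,N)$ is a bijection from $B_n$ to $S_n\times2^{[n]}$. The entries of $u$ are in the same relative order as those of $\sigma^{-1}$, so
\begin{equation}\label{eq:bl}
\bl(w^{-1})=\bl(\sigma).
\end{equation}

\begin{definition}\label{def:admissible}
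Let $J\subseteq[n-1]$. A non-empty set $N\subseteq[n]$, with $m:=\max N$, is \emph{admissible} for $J$ if
\begin{itemize}
\item[(A1)] $J\cap[m-1]=\emptyset$, or
\item[(A2)] $J\cap[m-1]=\{1\}$ and $N=\{m\}$.
\end{itemize}
In either case we put $J*N:=\{i-1\mid i\in N,\ i-1\notin N\}\cup\{i\in J\mid i>m\}$.
\end{definition}

The first assertion below is a reformulation of the fiber decomposition of~\cite[Section 4]{BBJR}. The second makes explicit a dependence observed in~\cite[Section 6]{BBJR}.

\begin{proposition}\label{prop:fibers}
Let $w$ correspond to $(\sigma,N)$, with $N\ne\emptyset$. Then $w\in\FC(B_n)$ if and only if $\sigma\in\FC(S_n)$ and $N$ is admissible for $\Des(\sigma)$. In this case $\Des_B(w)=\Des(\sigma)*N$.
\end{proposition}

\begin{proof}
Let $m:=\max N$, so that $-m$ is the least entry of $u=w^{-1}$. Call an entry of $u$ \emph{small} if it is less than $m$. The small entries are those of absolute value at most $m$, namely $u_{\sigma_1},\dots,u_{\sigma_m}$. Thus $N$ is admissible for $\Des(\sigma)$ if and only if
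\begin{itemize}
\item[(i)] the small entries increase from left to right, or
\item[(ii)] $-m$ is the only negative entry, and the other small entries increase from left to right.
\end{itemize}
Also, $\sigma\in\FC(S_n)$ if and only if $u$ has no decreasing subsequence of length three. We apply Proposition~\ref{prop:patterns} to $u$.

Suppose that $u$ is fully commutative. By (P2), it has no decreasing triple, and the small entries after $-m$ increase. If no small entry precedes $-m$, then (i) holds. Otherwise, each small entry before $-m$ is positive by (P1), and is less than every entry after $-m$ by (P3). The small entries before $-m$ also increase, since no decreasing triple ends in $-m$. Hence (ii) holds.

Conversely, suppose that $u$ has no decreasing triple and satisfies (i) or (ii). Then (P1) does not occur. An occurrence of (P2) would have $a<0$, followed by small entries $b>c$, which both (i) and (ii) forbid. An occurrence of (P3) would consist of small entries with $b<0$ and $a>b$. This excludes (i), and under (ii) it forces $b=-m$ and $a>c>0$, again a contradiction. So $u$ is fully commutative.

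It remains to find the descents. The entry $\pm i$ of $u$ is in position $|w_i|$. Therefore, with $r:=\#N$, the negative entries of $w$ are $-\sigma_r,\dots,-\sigma_1$ and the positive ones are $\sigma_{r+1},\dots,\sigma_n$, from left to right. Admissibility gives $\sigma_1<\dots<\sigma_r$ and $\sigma_{r+1}<\dots<\sigma_m$. So an index $0\le i<m$ is a descent of $w$ exactly when $i\notin N$ and $i+1\in N$. Finally, $w_m<0$ and $w_i=\sigma_i$ for $i>m$, so $m$ is not a descent, and the descents beyond $m$ are those of $\sigma$.
\end{proof}

\section{Equidistribution}\label{sec:equi}

Fix $1\le j\le n$ and let $\cA_j:=\{\sigma\in\FC(S_n)\mid\bl(\sigma)\ge j\}$. Among the words of length $2n-j$, let $\cC_j$ consist of those whose suffixes all have height at most $j$, and let $\cL_j$ consist of the ballot words of height $j$. Equivalently, $\cL_j$ is the set of words in $\cC_j$ of height exactly $j$. We pass from $\cA_j$ to $\cL_j$, then to $\cC_j$, and then to $\cW_j$.

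\smallskip

In the first step we prescribe some descents and delete the corresponding factors $\sU\sD$. This device was applied to the set of all $321$-avoiding permutations by Barnabei, Bonetti, Elizalde and Silimbani~\cite[Section 5]{BBES}; see also Marmor~\cite{Mar} for its connection with two-row Schur functions. The point here is that, in the encoding~\eqref{eq:dyck}, the deletion preserves the block number. The resulting lemma is a form of the type $A$ theorem of~\cite{ABR}.

\begin{lemma}\label{lem:delete}
The distribution of $\Des$ over $\cA_j$ equals that of $\Des_B$ over $\cL_j$.
\end{lemma}

\begin{proof}
A word in $\cL_j$ starts with $\sU$, so $0$ is not one of its descents. By inclusion--exclusion, it suffices to show that for each $J\subseteq[n-1]$ the two sets have equally many elements whose descent set contains $J$. If $J$ contains two consecutive integers, both numbers are zero. Assume that it does not, and let $\ell:=n-\#J$.

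Consider the Dyck word~\eqref{eq:dyck} of $\sigma\in\FC(S_n)$. Its height after the $i$th $\sD$ is $M_i-i$, so it has $\bl(\sigma)$ returns. As $\sigma$ avoids $321$, we have $i\in\Des(\sigma)$ if and only if $\sigma_i$ is a left-to-right maximum and $\sigma_{i+1}$ is not. This means that the $(i+1)$st $\sD$ comes immediately after a factor $\sU\sD$. Suppose that $\Des(\sigma)\supseteq J$, and delete these factors for all $i\in J$. Each of them is followed by a $\sD$, so no return is lost. Every Dyck word of length $2\ell$ is obtained exactly once: to go back, number its $\sD$'s in order by the elements of $[n]\setminus J$, and for each $i\in J$ insert $\sU\sD$ just before the $\sD$ numbered $i+1$. Hence the first number counts the Dyck words of length $2\ell$ with at least $j$ returns.

Deleting or inserting a factor $\sU\sD$ affects neither the height of a word nor whether it is ballot. So, deleting the letters in positions $i$ and $i+1$ for all $i\in J$, we see that the second number counts the ballot words of length $2\ell-j$ and height $j$.

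By~\eqref{eq:factor}, these two families are matched by the classical bijection
\[
(\sU X_1\sD)\cdots(\sU X_j\sD)\,X_0\longmapsto X_0\,\sU X_1\cdots\sU X_j,
\]
where $X_0,\dots,X_j$ are Dyck words.
\end{proof}

The second step brings in the signs. For a word $L$ and a non-empty set $N\subseteq[n]$ with maximum $m$, let $L*N$ be obtained from $L$ by overwriting its first $m$ letters: put $\sD$ in the positions of $N$, and $\sU$ in those of $[m]\setminus N$.

\begin{lemma}\label{lem:overwrite}
The map $(L,N)\mapsto L*N$ is a bijection from the pairs with $L\in\cL_j$ and $N$ admissible for $\Des_B(L)$ onto $\cC_j\setminus\{Z_j\}$. It satisfies $\Des_B(L*N)=\Des_B(L)*N$.
\end{lemma}

\begin{proof}
The descent formula is immediate from the definitions. We show that the pairs satisfying (A1) correspond to $\cC_j\setminus\cL_j$, and those satisfying (A2) to $\cL_j\setminus\{Z_j\}$.

Condition (A1) means that $L=\sU^mX$ for some word $X$. Then $R:=L*N$ arises by changing $r:=\#N$ letters $\sU$ into $\sD$, so it lies in $\cC_j$ and has height $j-2r<j$. The height of $R$ determines $r$, and $N$ is the set of positions of its first $r$ letters $\sD$. Thus $R$ determines $(L,N)$. Conversely, any $R\in\cC_j\setminus\cL_j$ has height $j-2r$ for some integer $r\ge1$, and so has $n-j+r\ge r$ letters $\sD$. Let $N$ be the set of positions of the first $r$ of them, and change these letters into $\sU$. The result is a word $L=\sU^mX$ of height $j$, where $m=\max N$. It has exactly $n$ letters $\sU$, so $m\le n$. It is ballot, because a prefix of length at least $m$ is the complement of a suffix shared with $R$, whose height is at most $j$. Hence $(L,N)$ satisfies (A1) and $L*N=R$.

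A ballot word cannot start with $\sU\sD\sD$, so (A2) means that $N=\{m\}$ and $L=\sU\sD\sU^{m-2}X$, with $2\le m\le n$. Then $L*N=\sU^{m-1}\sD X$. The prefixes $\sU\sD\sU^{m-2}$ and $\sU^{m-1}\sD$ are ballot and have the same length and height, so the same words $X$ complete them to elements of $\cL_j$. We therefore obtain, once each, the words of $\cL_j$ with a $\sD$ among their first $n$ letters. These are all the words of $\cL_j$ except $Z_j$.
\end{proof}

The third step uses the parenthesis chains of Greene and Kleitman~\cite{GK}. The fact that they preserve the factors $\sU\sD$ is also exploited in~\cite[Section 2]{BBES}.

\begin{lemma}\label{lem:chains}
The statistic $\Des_B$ has the same distribution over $\cC_j$ and over $\cW_j$.
\end{lemma}

\begin{proof}
Group the words of length $2n-j$ according to the sequence $(X_0,\dots,X_d)$ in~\eqref{eq:factor}. A group has one word for each $0\le p\le d$, and $d\equiv j\pmod 2$. Every factor $\sU\sD$ lies inside some $X_i$, and the words with $p<d$ have the same first letter. So all the words of the group with $p<d$ have the same descent set.

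The word with parameter $p$ has height $2p-d$, and the greatest height of its suffixes is $p$. Hence it lies in $\cC_j$ if and only if $p\le j$, and in $\cW_j$ if and only if $(d-j)/2\le p\le(d+j)/2$. If $d\le j$, both conditions hold on the whole group. If $d>j$, each holds for exactly $j+1$ values of $p$, all less than $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
By Proposition~\ref{prop:fibers} and~\eqref{eq:bl}, the left-hand side of~\eqref{eq:equi} is the first sum in
\[
\sum_{\sigma\in\cA_j}\sum_N{\bf x}^{\Des(\sigma)*N}
=\sum_{L\in\cL_j}\sum_N{\bf x}^{\Des_B(L)*N}
=\sum_{R\in\cC_j\setminus\{Z_j\}}{\bf x}^{\Des_B(R)}
=\sum_{R\in\cW_j\setminus\{Z_j\}}{\bf x}^{\Des_B(R)},
\]
where $N$ runs over the admissible sets. The inner sums depend only on the descent set, so the first equality follows from Lemma~\ref{lem:delete}. The second is Lemma~\ref{lem:overwrite}. The third follows from Lemma~\ref{lem:chains}, since $Z_j\in\cC_j\cap\cW_j$.
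\end{proof}

\begin{example}
Let $n=3$ and $j=2$. The table pairs each $\sigma\in\cA_2$ with the word $L\in\cL_2$ that has the same descent set.
\[
\begin{array}{|c|c|c|l|}
\hline
\sigma&\Des(\sigma)&L&L*N\text{ for admissible }N\\ \hline\hline
{[1,2,3]}&\emptyset&\mathsf{UUUD}&\mathsf{DUUD},\ \mathsf{UDUD},\ \mathsf{UUDD},\ \mathsf{DDUD},\ \mathsf{DUDD},\ \mathsf{UDDD},\ \mathsf{DDDD}\\
{[1,3,2]}&\{2\}&\mathsf{UUDU}&\mathsf{DUDU},\ \mathsf{UDDU},\ \mathsf{DDDU}\\
{[2,1,3]}&\{1\}&\mathsf{UDUU}&\mathsf{DDUU},\ \mathsf{UDUU},\ \mathsf{UUDU}\\ \hline
\end{array}
\]
In the last row $N=\{1\},\{2\},\{3\}$, and the corresponding elements of $\FC(B_3)$ are $[-2,1,3]$, $[1,-2,3]$, $[1,3,-2]$. The thirteen words form $\cC_2\setminus\{Z_2\}$. Replacing $\mathsf{DDDD}$ by $\mathsf{DUUU}$, which has the same descent set, gives $\cW_2\setminus\{Z_2\}$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

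\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides of~\eqref{eq:main} are polynomials in $q$ of degree at most $n$. Neither has a constant term, since $\bl\ge1$ and $\ldes<n$. So it suffices to compare, for each $1\le j\le n$, the sums of the coefficients of $q^j,\dots,q^n$. Put
\[
c_k:=\sum_{a=0}^{j}\binom{n-j}{k-a}.
\]

On the left, Theorem~\ref{thm:equi} gives the sum of $F^B_{\Des_B(R)}$ over $R\in\cW_j\setminus\{Z_j\}$. Write a word of length $2n-j$ as $R=QX$, where $Q$ has length $n$, so that $\Des_B(R)=\Des_B(Q)$. If $Q$ has $k$ letters $\sD$ and $X$ has $k-a$ letters $\sU$, then $R$ has height $j-2a$. Thus $R\in\cW_j$ exactly when $0\le a\le j$, and $Q$ has $c_k$ completions in $\cW_j$. The only word of $\cW_j$ with $k=0$ is $Z_j$. By Lemma~\ref{lem:chow}, the sum equals
\[
\sum_{k=1}^n c_k\;s_{(k)}(x_1,x_2,\dots)\,s_{(n-k)}(x_0,x_1,\dots).
\]

On the right, $b_{n,k,j}+\dots+b_{n,k,n}$ counts the tableaux $T\in\SYT((n,k)/(k))$ with $\ldes(T)\le n-j$. The two rows of this shape share no column, so a standard tableau is given by an arbitrary choice of $k$ entries for its lower row. The condition $\ldes(T)\le n-j$ says that, for some $0\le a\le j$, the first $a$ of the entries $n-j+1,\dots,n$ are in the lower row and the others are in the upper row. The remaining $k-a$ entries of the lower row are chosen freely from $[n-j]$. So there are $c_k$ such tableaux, and the two sides agree.
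\end{proof}

\end{document}
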